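\documentclass[12pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\DeclareMathOperator{\wt}{wt}
\newcommand{\iu}{\boldsymbol{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\gtype}{$\left(\!\begin{smallmatrix} g\\ 1 \  g \end{smallmatrix}\!\right)$-type}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{\bf A short proof of convergence for intertwining operators among untwisted and twisted modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

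\begin{document}

\maketitle

\begin{abstract}
Let $V$ be a vertex operator algebra with an automorphism $g$ of finite order, and let $\Y_1,\dots,\Y_N$ be composable intertwining operators through which untwisted $V$-modules act on $g$-twisted $V$-modules. Tan proved that, for $C_1$-cofinite discretely graded modules, $\langle w_0,\Y_1(w_1,z_1)\cdots\Y_N(w_N,z_N)w_{N+1}\rangle$ converges absolutely when $|z_1|>\cdots>|z_N|>0$ and continues analytically to all distinct non-zero $z_1,\dots,z_N$. We give a short, self-contained proof. One recursion produces a first-order system whose coefficients contain no negative powers of the ratios $z_{i+1}/z_i$, and one inequality then gives convergence in all variables at once. The proof needs $C_1$-cofiniteness only for the untwisted modules, and it applies to every semisimple $g$, of finite or infinite order. When $N=2$ and $g$ has finite order, the same recursion recovers Tan's result on regular singularities.
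\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Orbifold conformal field theory studies a conformal field theory together with a group of its symmetries. Its first example was the Moonshine Module of Frenkel, Lepowsky and Meurman \cite{FLM}, and its physical foundations were laid in \cite{DHVW,DVVV}. In vertex-algebraic terms, the twisted sectors are twisted modules for a vertex operator algebra $V$, and the chiral fields between them are twisted intertwining operators \cite{H18}. A chiral correlation function
\begin{equation}\label{eq:product}
\langle w_0,\Y_1(w_1,z_1)\cdots\Y_N(w_N,z_N)w_{N+1}\rangle
\end{equation}
is at first only a formal multi-series. Before associativity or braiding can be discussed, one has to show that it converges absolutely when $|z_1|>\cdots>|z_N|>0$, and that its sum continues to a multivalued analytic function on
\[
M^N=\{(z_1,\dots,z_N)\in(\C^\times)^N : z_i\neq z_j \text{ for } i\neq j\}.
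\]
This is known as the \emph{convergence property}; see \cite{H22} for a survey.

For untwisted $C_1$-cofinite modules, Huang proved convergence by constructing differential equations with regular singular points (\cite{H05}; see \cite{HLZ7} for the logarithmic case). Tan \cite{T25} extended this method to \gtype\ intertwining operators, for which $w_1,\dots,w_N$ lie in untwisted modules and the operators act between $g$-twisted modules. The main theorem of \cite{T25}, Theorem 6.10, establishes the convergence property when $g$ has finite order and all the modules, including the contragredient module containing $w_0$, are $C_1$-cofinite and discretely graded. Proposition 6.12 there adds the regularity of certain singularities when $N=2$. The sequel \cite{T26} develops the method further to allow twisted insertions, and it removes the cofiniteness assumption on the contragredient module. Both papers leave convergence open for automorphisms of infinite order.

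The proof in \cite{T25} has several stages. A Jacobi identity is deduced from the duality axiom by means of unique expansion sets. Three families of relations, one of which uses contragredient intertwining operators, give a finitely generated module over a Noetherian ring. A second filtration of this module gives scalar differential equations with a prescribed regular singular point. The variables are then summed one at a time by induction on $N$, and three more lemmas convert iterated convergence into absolute convergence of the multi-series.

We replace these stages by one residue computation, one recursion and one inequality. When a vertex operator is normally ordered, its modes may be split into two halves at any place. We split them according to whether they raise weights. The raising modes are moved to the left, where their transposes lower the weight of $w_0$, and the other modes are moved to the right. This has two effects. First, $w_0$ and $w_{N+1}$ never leave fixed finite-dimensional spaces, so no relations or cofiniteness conditions are needed at the twisted points. Second, the coefficients that appear contain no negative powers of the ratios $z_{i+1}/z_i$. An induction on weight therefore gives a system $z_i\,\partial F/\partial z_i=A_iF$ that is already regular in all the ratios. The Euler operator of the ratios is large on terms of large degree, while the $A_i$ are bounded, and this forces $F$ to converge.

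Our proof of the convergence property uses no Noetherian rings, no induction on $N$ and no theory of regular singular points, and it assumes no result of \cite{T25}. It gives slightly more than the original theorem: the twisted modules need not be $C_1$-cofinite, and $g$ may be any semisimple automorphism. We do not treat non-semisimple automorphisms, the twisted KZ equations of \cite{T25}, or the twisted insertions of \cite{T26}.

Several ingredients come from earlier work. The use of $C_1$-cofiniteness and $L(-1)$ to obtain differential equations is due to Huang \cite{H05}, as is the comparison of pole orders with weights used in Section~\ref{sec:regular}. Our normal ordering identity is a component of Tan's Jacobi identity. Splitting modes by weight is the device behind the recursion formulas of Zhu \cite{Z} and the bimodules of Frenkel and Zhu \cite{FZ}; twisted recursions of this kind, with end vectors in the bottom levels, appear in \cite{GLZ}. Ratio variables were used for the KZ equations by Tsuchiya and Kanie \cite{TK}, and for untwisted $C_1$-cofinite modules by Moriwaki \cite{M}. Gui \cite{G} proves convergence of sewing, for $C_2$-cofinite $V$, from first-order systems with simple poles. Our inequality is a form of the classical majorant argument for such systems; compare Theorem A.1 of \cite{G}.

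Section~\ref{sec:notation} fixes the definitions. In Section~\ref{sec:identity}, we deduce the normal ordering identity from duality. In Section~\ref{sec:system}, we derive the recursion and the first-order system. In Section~\ref{sec:convergence}, we prove the convergence property, Theorem~\ref{thm:main}. Section~\ref{sec:regular}, which is not needed for that theorem, treats the regular singularities for $N=2$.

\section{Notation and conventions}\label{sec:notation}

Throughout, $V$ is a vertex operator algebra over $\C$ in the sense of \cite{LL}, and $g$ is an automorphism that acts semisimply on $V$. Every automorphism of finite order does so. The letter $\alpha$ always denotes a complex number with $0\le\Re\alpha<1$, and $V^{[\alpha]}$ is the eigenspace of $g$ for $e^{2\pi\iu\alpha}$. Inequalities between elements of $\alpha+\Z$ refer to their real parts. Thus, for $n\in\alpha+\Z$,
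\begin{equation}\label{eq:sign}
n<\alpha\iff\Re n<0,\qquad n\ge\alpha\iff\Re n\ge0 .
\end{equation}
The letters $x$ and $x_i$ are formal variables.

Modules and twisted modules are those of Definition 3.1 of \cite{H18}; no action of $g$ on them is needed. Each is graded by the generalized eigenvalues of $L(0)$, called weights. The graded dual $W'$ carries the same weights as $W$, and a star denotes the transpose of an operator. On a $g$-twisted module, the equivariance axiom $e^{2\pi\iu x\frac{d}{dx}}Y(gu,x)=Y(u,x)$ gives
\[
Y(u,x)=\sum_{n\in\alpha+\Z}u_nx^{-n-1}\qquad\text{for } u\in V^{[\alpha]},
\]
because a non-zero polynomial $P$ satisfies $P(\log x+2\pi\iu)=cP(\log x)$ only if $c=1$ and $P$ is constant.

\begin{definition}
A twisted or untwisted module $W$ is \emph{discretely graded} if, for every $r\in\mathbb{R}$, the homogeneous vectors $w$ with $\Re\wt w\le r$ span a finite-dimensional space. An untwisted module $W$ is \emph{$C_1$-cofinite} if the span $C_1(W)$ of the vectors $u_{-1}w$, with $u\in V$ of positive weight and $w\in W$, has finite codimension.
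\end{definition}

All modules in this paper are assumed to be discretely graded. In particular, the real parts of their weights are bounded below.

Let $W_1$ be an untwisted module, and let $W_2$ and $W_3$ be $g$-twisted modules. A \emph{\gtype\ intertwining operator} is a twisted intertwining operator
\[
\Y(\cdot,x)\cdot\colon W_1\otimes W_2\to W_3\{x\}[\log x],\qquad
\Y(w,x)v=\sum_{n\in\C}\sum_{k\ge0}\Y_{n,k}(w)v\,x^{-n-1}(\log x)^k,
\]
in the sense of Definition 4.1 of \cite{H18}, which is Definition 2.1 of \cite{T25}. We use the following two of its axioms.

\begin{enumerate}
\item[(i)] (\emph{$L(-1)$-derivative property}) $\frac{d}{dx}\Y(w,x)=\Y(L(-1)w,x)$.
\item[(ii)] (\emph{Duality}, for the branch $0\le\arg<2\pi$) Let $u\in V$, $w\in W_1$, $v\in W_2$ and $v'\in W_3'$. There is a function $f(\zeta,z)$, polynomial in finitely many complex powers of $\zeta$, $z$, $\zeta-z$ and in their logarithms, with the following property. Each series in the first column below converges absolutely under the condition in the second column, and its sum is $f(\zeta,z)$ if the condition in the third column also holds:
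\begin{equation}\label{eq:duality}
\begin{array}{lll}
\langle v',Y(u,\zeta)\Y(w,z)v\rangle, & |\zeta|>|z|>0, & |\arg(\zeta-z)-\arg\zeta|<\frac{\pi}{2};\\[3pt]
\langle v',\Y(w,z)Y(u,\zeta)v\rangle, & |z|>|\zeta|>0, & |\arg(\zeta-z)-\arg z+\pi|<\frac{\pi}{2};\\[3pt]
\langle v',\Y(Y(u,\zeta-z)w,z)v\rangle, & |z|>|\zeta-z|>0, & |\arg\zeta-\arg z|<\frac{\pi}{2}.
\end{array}
\end{equation}
\end{enumerate}

As in \cite{T25}, we also use the standard weight formulas for homogeneous vectors (see Section 3 of \cite{HLZ2} and Remark 2.11 of \cite{DH}):
\begin{equation}\label{eq:weights}
\wt u_nv=\wt u+\wt v-n-1,\qquad \wt\Y_{n,k}(w)v=\wt w+\wt v-n-1 .
\end{equation}

\section[A normal ordering identity]{A normal ordering identity for \gtype\ intertwining operators}\label{sec:identity}

Let $\Y$ be a \gtype\ intertwining operator as above. For homogeneous $w\in W_1$ and for $u\in V^{[\alpha]}$ of weight $h$, put
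\[
\Phi(w,x)=x^{\wt w}\Y(w,x),\qquad u(n)=u_{n+h-1}\quad(n\in\alpha+\Z).
\]
The operator $u(n)$ acts on $g$-twisted modules and changes weights by $-n$. All sums over $n$ below are taken in $\alpha+\Z$.

\begin{lemma}\label{lem:identity}
For every $m\in\alpha+\Z$, we have
\begin{gather}
\sum_{j\ge0}\binom{m+h-1}{j}\Phi(u_{j-1}w,x)=\sum_{n<m}x^{-n}u(n)\Phi(w,x)+\sum_{n\ge m}x^{-n}\Phi(w,x)u(n),\label{eq:normal}\\
[u(m),\Phi(w,x)]=x^m\sum_{j\ge0}\binom{m+h-1}{j}\Phi(u_jw,x).\label{eq:commutator}
\end{gather}
\end{lemma}

\begin{proof}
Subtracting \eqref{eq:normal} for $m$ from \eqref{eq:normal} for $m+1$ gives \eqref{eq:commutator}. To prove \eqref{eq:normal}, take a matrix coefficient $\langle v',\,\cdot\,v\rangle$, abbreviated to $\langle\,\cdot\,\rangle$. By \eqref{eq:weights} and the lower bounds on weights, both sides become finite linear combinations of monomials $x^a(\log x)^k$. These monomials are linearly independent as functions on the negative real axis, so it is enough to prove the identity at $x=z<0$, with $\arg z=\pi$.

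Consider $\varphi(\zeta)=\zeta^{m+h-1}f(\zeta,z)$ on the upper half-plane. There, each condition in the second column of \eqref{eq:duality} implies the one in the third. Hence $\varphi$ agrees on the upper halves of the three annuli with the series
\begin{align*}
&\sum_n\langle u(n)\Y(w,z)\rangle\,\zeta^{m-n-1} &&(|\zeta|>|z|),\\
&\sum_n\langle\Y(w,z)u(n)\rangle\,\zeta^{m-n-1} &&(0<|\zeta|<|z|),\\
&\sum_{j\ge0}\sum_{k\in\Z}\binom{m+h-1}{j}z^{m+h-1-j}\langle\Y(u_kw,z)\rangle\,(\zeta-z)^{j-k-1} &&(0<|\zeta-z|<|z|).
\end{align*}
These have integral exponents and converge on the whole annuli.

By the form of $f$, the function $\varphi$ continues along every path in $\C\setminus\{0,z\}$. Choose a base point in the upper half-plane that lies in both punctured disks. The circles through it with centers $0$ and $z$ generate the fundamental group, and the last two series show that $\varphi$ has no monodromy along them. So $\varphi$ is single-valued on $\C\setminus\{0,z\}$, and the three series are its Laurent expansions. The residue theorem for $\varphi(\zeta)/(\zeta-z)$ on a large circle now reads
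\[
\sum_{n<m}z^{m-n-1}\langle u(n)\Y(w,z)\rangle
=-\sum_{n\ge m}z^{m-n-1}\langle\Y(w,z)u(n)\rangle
+\sum_{j\ge0}\binom{m+h-1}{j}z^{m+h-1-j}\langle\Y(u_{j-1}w,z)\rangle .
\]
Multiplying by $z^{\wt w-m+1}$ gives \eqref{eq:normal}.
\end{proof}

\section[A first-order system]{A first-order system for products of \gtype\ intertwining operators}\label{sec:system}

For the rest of the paper, $W_1,\dots,W_N$ are $C_1$-cofinite untwisted modules, $\Wt_0,\dots,\Wt_N$ are $g$-twisted modules, all of them discretely graded, and
\[
\Y_i\colon W_i\otimes\Wt_i\to\Wt_{i-1}\{x\}[\log x],\qquad i=1,\dots,N,
\]
are \gtype\ intertwining operators. Put $W_0=\Wt_0'$ and $W_{N+1}=\Wt_N$. A \emph{homogeneous tensor} is an element $w=w_0\otimes\cdots\otimes w_{N+1}$ in which every $w_i\in W_i$ is homogeneous. A superscript $(p)$ on an operator means that it acts on the factor $W_p$. Define a linear map $\Psi$ by its values on homogeneous tensors:
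\[
\Psi(w)=x_1^{-\wt w_0}\,x_N^{\wt w_{N+1}}\,\langle w_0,\Phi_1(w_1,x_1)\cdots\Phi_N(w_N,x_N)w_{N+1}\rangle .
\]
This is the formal version of \eqref{eq:product} multiplied by the monomial $\prod_ix_i^{\kappa_i}$, where
\[
\kappa_i=\wt w_i-\delta_{i,1}\wt w_0+\delta_{i,N}\wt w_{N+1}.
\]
The $L(-1)$-derivative property gives
\begin{equation}\label{eq:derivative}
x_i\frac{\partial}{\partial x_i}\Psi(w)=\Psi(L(-1)^{(i)}w)+\kappa_i\Psi(w).
\end{equation}

Put $q_i=x_{i+1}/x_i$ for $1\le i<N$, and consider series
\begin{equation}\label{eq:series}
\sum_{a\in\C^{N-1}}\ \sum_{k\in\Z_{\ge0}^N}c_{a,k}\,q^a(\log x)^k,\qquad q^a=\prod_iq_i^{a_i},\quad(\log x)^k=\prod_i(\log x_i)^{k_i}.
\end{equation}
The \emph{degree} of a term is $\Re(a_1+\cdots+a_{N-1})$. Let $\mathcal{F}$ be the ring of those series that have, for each real $s$, only finitely many non-zero terms of degree at most $s$.

By \eqref{eq:weights}, the component of $\Phi_i(w_i,x_i)$ from weight $a_i$ to weight $a_{i-1}$ is $x_i^{a_{i-1}-a_i}$ times a polynomial in $\log x_i$. Hence $\Psi(w)$ has the form \eqref{eq:series}, with $a_i$ running over the weights of $\Wt_i$. Since the $\Wt_i$ are discretely graded, $\Psi(w)\in\mathcal{F}$.

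Let $R$ be the $\C$-subalgebra of $\mathcal{F}$ generated by
\begin{equation}\label{eq:generators}
q_i^{\,b}\quad(\Re b\ge0)\qquad\text{and}\qquad(1-x_j/x_i)^{-1}=\sum_{k\ge0}(q_i\cdots q_{j-1})^k\quad(i<j).
\end{equation}
It is stable under each $x_i\frac{\partial}{\partial x_i}$. Its elements contain no logarithms and no terms of negative degree.

For $u\in V^{[\alpha]}$ of weight $h$ and for $j\ge0$, define
\[
K_j(y)=\binom{y\frac{d}{dy}+h-1}{j}\,\frac{y^\alpha}{1-y}.
\]
For distinct $p,\ell\in\{1,\dots,N\}$, we expand $K_j(x_p/x_\ell)$ at $y=0$ if $p>\ell$ and at $y=\infty$ if $p<\ell$:
\begin{equation}\label{eq:kernel}
K_j(x_p/x_\ell)=
\begin{cases}
\displaystyle\phantom{-}\sum_{n\ge\alpha}\binom{n+h-1}{j}(x_p/x_\ell)^n&\text{if }p>\ell,\\[14pt]
\displaystyle-\sum_{n<\alpha}\binom{n+h-1}{j}(x_p/x_\ell)^n&\text{if }p<\ell.
\end{cases}
\end{equation}
In both cases $K_j(x_p/x_\ell)\in R$. For $j=0$ this follows from $y^\alpha/(1-y)=-(y^{-1})^{1-\alpha}/(1-y^{-1})$, and for $j>0$ it follows from the stability of $R$ under $x_p\frac{\partial}{\partial x_p}$.

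\begin{lemma}\label{lem:recursion}
Let $u\in V^{[\alpha]}$ have weight $h$, let $w$ be a homogeneous tensor, and let $1\le\ell\le N$. Then
\begin{equation}\label{eq:recursion}
\begin{aligned}
\Psi(u_{-1}^{(\ell)}w)={}&\sum_{n<\alpha}(x_1/x_\ell)^n\,\Psi\big((u(n)^*)^{(0)}w\big)+\sum_{n\ge\alpha}(x_N/x_\ell)^n\,\Psi\big(u(n)^{(N+1)}w\big)\\
&+\sum_{\substack{1\le p\le N\\ p\neq\ell}}\ \sum_{j\ge0}K_j(x_p/x_\ell)\,\Psi(u_j^{(p)}w)-\sum_{j\ge0}\binom{\alpha+h-1}{j+1}\Psi(u_j^{(\ell)}w).
\end{aligned}
\end{equation}
The four sums are finite, and their coefficients lie in $R$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:normal} with $m=\alpha$ to the $\ell$-th operator. The terms with $j>0$ on its left-hand side give the fourth sum. Next use \eqref{eq:commutator} to move each $u(n)$ to the far left if $n<\alpha$, and to the far right if $n\ge\alpha$. Passing the $p$-th operator contributes
\[
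\pm(x_p/x_\ell)^n\sum_{j\ge0}\binom{n+h-1}{j}\Psi(u_j^{(p)}w),
\]
with the sign $+$ for $p>\ell$ and $-$ for $p<\ell$. Since $u_jw_p=0$ for large $j$, we may sum over $n$ in $\mathcal{F}$, and \eqref{eq:kernel} gives the third sum.

The modes that reach the two ends give the first two sums. The factors $x_1^n$ and $x_N^n$ arise from the normalization of $\Psi$, because
\begin{equation}\label{eq:ends}
\wt u(n)^*w_0=\wt w_0+n,\qquad\wt u(n)w_{N+1}=\wt w_{N+1}-n .
\end{equation}
These two sums are finite by the lower bounds on weights, and their coefficients lie in $R$ by \eqref{eq:sign}.
\end{proof}

Given $r\in\mathbb{R}$, let $U_i\subseteq W_i$ be spanned by the homogeneous vectors whose weights have real part at most $r$. The space $U=U_0\otimes\cdots\otimes U_{N+1}$ is finite dimensional. Let $F$ be the column vector with entries $\Psi(e)$, where $e$ runs over a basis of $U$ consisting of homogeneous tensors.

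\begin{theorem}\label{thm:system}
For every sufficiently large $r$, there are matrices $A_1,\dots,A_N$ with entries in $R$ such that
\begin{equation}\label{eq:system}
x_i\frac{\partial}{\partial x_i}F=A_iF,\qquad i=1,\dots,N.
\end{equation}
\end{theorem}

\begin{proof}
The graded spaces $W_\ell/C_1(W_\ell)$, $1\le\ell\le N$, have only finitely many weights. Let $r$ exceed the real parts of all of them, and put $T=U_0\otimes W_1\otimes\cdots\otimes W_N\otimes U_{N+1}$. By \eqref{eq:derivative}, it is enough to show that $\Psi(w)$ lies in the $R$-span of $\Psi(U)$ for every homogeneous tensor $w\in T$. We use induction on the integer part of
\[
\sigma(w)=\Re(\wt w_1+\cdots+\wt w_N),
\]
which is bounded below.

If $w\in U$, there is nothing to prove. Otherwise $\Re\wt w_\ell>r$ for some $1\le\ell\le N$, so $w_\ell\in C_1(W_\ell)$. By linearity, we may assume that $w=u_{-1}^{(\ell)}\overline{w}$, where $u\in V^{[\alpha]}$ has weight $h\ge1$ and $\overline{w}\in T$ is a homogeneous tensor. Apply \eqref{eq:recursion} to $\overline{w}$. By \eqref{eq:sign} and \eqref{eq:ends}, every tensor on the right-hand side lies in $T$. Its value of $\sigma$ is $\sigma(w)-h$ in the first two sums and $\sigma(w)-j-1$ in the last two. So the induction hypothesis applies to every term.
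\end{proof}

\begin{remark}
The identity used in \cite{T25} (Lemma 2.5 there) is \eqref{eq:normal} with $m=\alpha-h+1$. With that choice, modes that raise weights reach $w_{N+1}$, and a further relation, together with the $C_1$-cofiniteness of $W_{N+1}$, is needed to lower its weight again. The choice $m=\alpha$ keeps the recursion inside $T$.
\end{remark}

\section{Convergence when $g$ is semisimple}\label{sec:convergence}

We evaluate a series \eqref{eq:series} at $\lambda\in\C^N$ by substituting $\lambda_i$ for $\log x_i$ and $e^{b\lambda_i}$ for $x_i^b$. Thus $z_i=e^{\lambda_i}$, and all branches are treated together. The regions $|z_1|>\cdots>|z_N|>0$ and $M^N$ are covered by the connected open sets
\[
\Omega=\{\lambda:\Re\lambda_1>\cdots>\Re\lambda_N\}\quad\subseteq\quad X=\{\lambda:\lambda_i-\lambda_j\notin2\pi\iu\Z\text{ for }i\ne j\}.
\]
By \eqref{eq:generators}, every element of $R$ converges on $\Omega$ and extends holomorphically to $X$.

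\begin{lemma}\label{lem:estimate}
Let $F$ be a column vector over $\mathcal{F}$ that satisfies \eqref{eq:system} for some matrices $A_i$ over $R$. Then $F$ converges absolutely and uniformly on every compact set $Q\subseteq\Omega$.
\end{lemma}

\begin{proof}
Choose $\rho\ge1$ such that $|\lambda_i|\le\rho$ on $Q$ for all $i$. For a series $f$ as in \eqref{eq:series}, put
\[
\|f\|=\sum_{a,k}|c_{a,k}|\,\max_Q|q^a|\,\prod_ik_i!\,\rho^{k_i}\ \in[0,\infty].
\]
For a vector or a matrix, add the norms of the entries. It is enough to prove that $\|F\|<\infty$.

If $\phi$ contains no logarithms, then $\|\phi f\|\le\|\phi\|\,\|f\|$. The generators \eqref{eq:generators} have finite norm, since $\max_Q|x_j/x_i|<1$ for $i<j$. Hence every element of $R$ has finite norm. The factorials ensure that $\|\partial f/\partial(\log x_i)\|\le\|f\|$, where this derivative acts only on the logarithms.

The operator $\sum_ii\,x_i\frac{\partial}{\partial x_i}$ equals $E+D$, where
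\[
E\big(q^a(\log x)^k\big)=(a_1+\cdots+a_{N-1})\,q^a(\log x)^k,\qquad D=\sum_ii\,\frac{\partial}{\partial(\log x_i)}.
\]
So $EF=AF-DF$ with $A=\sum_iiA_i$. Let $F_{\le s}$ be the sum of the finitely many terms of $F$ of degree at most $s$. Since $E$ and $D$ preserve degrees and $A$ has no terms of negative degree,
\[
EF_{\le s}=(AF_{\le s})_{\le s}-DF_{\le s}.
\]
Put $C=\|A\|+N^2$. The operator $E$ multiplies each term of degree greater than $2C$ by a number of modulus greater than $2C$. Therefore, for $s\ge2C$,
\[
2C\big(\|F_{\le s}\|-\|F_{\le2C}\|\big)\le\|EF_{\le s}\|\le C\|F_{\le s}\| .
\]
This says that $\|F_{\le s}\|\le2\|F_{\le2C}\|$. Letting $s\to\infty$ gives $\|F\|\le2\|F_{\le2C}\|<\infty$.
\end{proof}

The next lemma is standard. We include its proof because the system is not assumed to be integrable.

\begin{lemma}\label{lem:continuation}
Let $A_1,\dots,A_N$ be holomorphic matrices on $X$. A holomorphic solution $F$ of the equations $\partial F/\partial\lambda_i=A_iF$ near a point $\mu\in X$ continues analytically along every path in $X$ that starts at $\mu$.
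\end{lemma}

\begin{proof}
Take any open ball in $X$ centered at $\mu$. For $\lambda$ in this ball, solve the linear equation
\[
G'(\tau)=\sum_i(\lambda_i-\mu_i)\,A_i\big(\mu+\tau(\lambda-\mu)\big)\,G(\tau),\qquad G(0)=F(\mu),\qquad0\le\tau\le1 .
\]
The Picard iterates converge locally uniformly in $\lambda$, so $G(1)$ is holomorphic in $\lambda$. By uniqueness of solutions, $G(1)=F(\lambda)$ for $\lambda$ near $\mu$. Thus $F$ extends to the ball, and it still solves the system by the identity theorem. A path stays at a positive distance from the complement of $X$, so finitely many such steps continue $F$ along it.
\end{proof}

We can now prove the convergence property. When $g$ has finite order and the twisted modules are also $C_1$-cofinite, the following is Theorem 6.10 of \cite{T25}.

\begin{theorem}[The convergence property]\label{thm:main}
Let $g$ be a semisimple automorphism of $V$. Let $W_1,\dots,W_N$ be $C_1$-cofinite discretely graded untwisted modules, let $\Wt_0,\dots,\Wt_N$ be discretely graded $g$-twisted modules, and let $\Y_i\colon W_i\otimes\Wt_i\to\Wt_{i-1}\{x\}[\log x]$ be twisted intertwining operators. Let $w_0\in\Wt_0'$, $w_{N+1}\in\Wt_N$, and $w_i\in W_i$ for $1\le i\le N$.
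\begin{itemize}
\item[(1)] For every choice of the values $\log z_i$, the multi-series \eqref{eq:product} converges absolutely when $|z_1|>\cdots>|z_N|>0$.
\item[(2)] Its sum continues to a multivalued analytic function on $M^N$.
\end{itemize}
\end{theorem}

\begin{proof}
By linearity, we may assume that $w=w_0\otimes\cdots\otimes w_{N+1}$ is a homogeneous tensor. Take $r$ in Theorem~\ref{thm:system} so large that $w\in U$. Then \eqref{eq:product} is $\prod_iz_i^{-\kappa_i}$ times a linear combination of the entries of $F$, so Lemma~\ref{lem:estimate} proves (1).

Since the convergence is absolute and locally uniform, the sum of $F$ is holomorphic on $\Omega$, and we may differentiate and multiply term by term. Hence $\partial F/\partial\lambda_i=A_iF$ on $\Omega$. By Lemma~\ref{lem:continuation}, $F$ continues along every path in $X$ that starts in $\Omega$. As $X$ is a covering space of $M^N$, this proves (2).
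\end{proof}

\section{Regular singularities when $N=2$ and $g$ has finite order}\label{sec:regular}

In this section $N=2$ and $g$ has finite order $t$, so that $\alpha\in\frac1t\Z$. We write $q=z_2/z_1$ and regard the $\Psi(w)$ as multivalued functions of $z_1$ and $q$. The relations \eqref{eq:derivative} and \eqref{eq:recursion} remain true when all their terms are continued along the same path.

\begin{definition}
A multivalued function has a \emph{regular singularity} at the origin of local coordinates $\xi_1,\dots,\xi_d$ if each branch, on a product of small punctured disks, is a finite sum of terms $\phi(\xi)\prod_i\xi_i^{a_i}(\log\xi_i)^{k_i}$ with $a_i\in\C$, $k_i\in\Z_{\ge0}$ and $\phi$ holomorphic at the origin.

Let $\zeta_1,\zeta_2$ be linearly independent linear forms in $z_1,z_2$, and let $\delta_1,\delta_2\in\{0,\infty\}$. At the point $(\zeta_1,\zeta_2)=(\delta_1,\delta_2)$ we use the coordinates $\xi_i=\zeta_i$ if $\delta_i=0$ and $\xi_i=\zeta_i^{-1}$ if $\delta_i=\infty$. Following \cite{DH,T25}, this point is a \emph{component-isolated singularity} if a product of small punctured disks in $\xi_1,\xi_2$ lies in $M^2$.
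\end{definition}

We use one classical theorem (Chapter 4, Theorems 1.1 and 2.1, of \cite{CL}). If the matrix $B(\eta)$ is holomorphic at $0$, then $\eta\,dG/d\eta=B(\eta)G$ has a fundamental matrix $S(\eta)\eta^P$ with $P$ constant and $S$ meromorphic at $0$. In particular, every solution has a regular singularity at $0$.

\begin{lemma}\label{lem:regular}
Each $\Psi(w)$ is a polynomial in $\log z_1$ whose coefficients are multivalued analytic functions of $q\in\C\setminus\{0,1\}$ with regular singularities at $0$, $1$ and $\infty$.
\end{lemma}

\begin{proof}
Taking $u$ to be the conformal vector and $m=0$ in \eqref{eq:commutator} gives
\[
[L(0),\Phi_i(w_i,x)]=\Phi_i(L(-1)w_i,x)+\Phi_i(L(0)w_i,x).
\]
Let $\nu$ be the locally nilpotent part of $L(0)$, transposed on $W_0$. Together with \eqref{eq:derivative}, this gives
\[
\Big(z_1\frac{\partial}{\partial z_1}+z_2\frac{\partial}{\partial z_2}\Big)\Psi(w)=\Psi\big((\nu^{(0)}-\nu^{(1)}-\nu^{(2)}-\nu^{(3)})w\big),
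\]
the computation that also appears in Lemma 6.11 of \cite{T25}. The operator on the left is the derivative in $\log z_1$ at fixed $q$, and a power of it kills $\Psi(w)$. Hence $\Psi(w)$ is a polynomial in $\log z_1$.

At each of the three points, define a local parameter $\eta$ and an exponent $\varepsilon(w)$ as follows:
\[
\begin{array}{c|ccc}
 & q=0 & q=1 & q=\infty\\ \hline
\eta & \rule{0pt}{13pt}q^{1/t} & 1-q & q^{-1/t}\\
\varepsilon(w) & 0 & \wt w_1+\wt w_2 & t(\wt w_0+\wt w_3)
\end{array}
\]
Put $\widehat\Psi(w)=\eta^{\varepsilon(w)}\Psi(w)$ for homogeneous tensors $w$. We claim that \eqref{eq:recursion}, rewritten as a formula for $\widehat\Psi(u_{-1}^{(\ell)}w)$ in terms of $\widehat\Psi$, has coefficients that are holomorphic at $\eta=0$.
\begin{itemize}
\item At $q=0$, the coefficients are unchanged, and they are power series in $q^{1/t}$.
\item At $q=1$, the function $K_j(q^{\pm1})$ has a pole of order at most $j+1$ and is multiplied by $\eta^{j+1}$. The other coefficients are holomorphic and are multiplied by $\eta^h$ or $\eta^{j+1}$. Here $h\ge1$, as in the proof of Theorem~\ref{thm:system}.
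\item At $q=\infty$, the coefficients of the last two sums are unchanged, and $K_j(q^{\pm1})$ is a power series in $q^{-1/t}$ by the two expansions in \eqref{eq:kernel}. By \eqref{eq:ends}, the coefficients of the first two sums become $(z_2/z_\ell)^n$ with $n<0$ and $(z_1/z_\ell)^n$ with $n\ge0$. These are non-negative integral powers of $\eta$.
\end{itemize}

Now fix $z_1$, so that $q\frac{\partial}{\partial q}=z_2\frac{\partial}{\partial z_2}$. At $0$ and $\infty$, we have $\eta\frac{\partial}{\partial\eta}=\pm t\,q\frac{\partial}{\partial q}$, and $L(-1)^{(2)}$ preserves $\varepsilon$. At $1$, we have $\eta\frac{\partial}{\partial\eta}=-\frac{\eta}{q}\,q\frac{\partial}{\partial q}$, and $L(-1)^{(2)}$ raises $\varepsilon$ by one. In each case, \eqref{eq:derivative} expresses $\eta\frac{\partial}{\partial\eta}\widehat\Psi(w)$ as a combination of $\widehat\Psi(L(-1)^{(2)}w)$ and $\widehat\Psi(w)$ with coefficients holomorphic at $\eta=0$.

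The proof of Theorem~\ref{thm:system} therefore applies to $\widehat\Psi$, with $R$ replaced by the ring of germs of holomorphic functions at $\eta=0$. It gives $\eta\,\partial\widehat F/\partial\eta=B(\eta)\widehat F$, where $\widehat F$ has entries $\widehat\Psi(e)$ and $B$ is holomorphic at $0$. Since $B$ does not depend on $z_1$, the coefficient of each power of $\log z_1$ in $\widehat F$ solves the same system and so has a regular singularity in $\eta$. Removing the factors $\eta^{\varepsilon(e)}$ preserves this property. Finally, sorting power series in $\eta$ by exponents modulo $t$ replaces the parameter $q^{\pm1/t}$ by $q^{\pm1}$.
\end{proof}

We obtain Proposition 6.12 of \cite{T25}, again with no cofiniteness assumption on the twisted modules.

\begin{proposition}
Assume the hypotheses of Theorem~\ref{thm:main}, with $N=2$ and $g$ of finite order. In any linear coordinates $\zeta_1,\zeta_2$, the continuation of $\langle w_0,\Y_1(w_1,z_1)\Y_2(w_2,z_2)w_3\rangle$ has a regular singularity at every component-isolated singularity.
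\end{proposition}

\begin{proof}
As observed in \cite{T25}, the case $\delta_1=\delta_2$ does not occur. Indeed, the product of punctured disks would then meet every line through the origin except the two $\zeta$-axes, so it would meet one of the three lines $z_1=0$, $z_2=0$, $z_1=z_2$. After renumbering, we may assume that $\xi_1=\zeta_1$ and $\xi_2=\zeta_2^{-1}$.

Put $\tau=\xi_1\xi_2$. Then $z_i=\xi_2^{-1}(b_i\tau+c_i)$ for constants with $b_1c_2\neq b_2c_1$. So $q$ is a M\"obius function of $\tau$, and $\tau$ is a local coordinate at a point of the $q$-sphere. Regularity in one variable does not depend on the choice of local coordinate. Hence the coefficients in Lemma~\ref{lem:regular} are finite sums of terms $\phi(\tau)\tau^a(\log\tau)^k$, and these have the required form in $\xi_1,\xi_2$.

Each $z_i$ is either $b_i\xi_1$ or the product of $\xi_2^{-1}$ with a holomorphic function that does not vanish at the origin. So $\log z_1$ and $z_i^{-\kappa_i}$ also have the required form. Therefore so does $z_1^{-\kappa_1}z_2^{-\kappa_2}\Psi(w)$ for every homogeneous tensor $w$, and the general case follows by linearity.
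\end{proof}

\end{document}
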